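\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\alg}{\operatorname{Alg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\enorm}[1]{\|#1\|_{\mathrm{ess}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Closed Ideals of a Nest Algebra}
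\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all norm-closed ideals, and more generally all norm-closed
bimodules, of an arbitrary nest algebra. The invariant is a net of
barcodes, which for ideals are families of intervals counted with
multiplicity. On separable spaces we describe the nets that occur by order
and dimension alone, and give an exact formula for the quotient norm. Every
closed ideal is generated by partial isometries, sums of closed ideals are
closed, and the lattice of closed ideals is distributive. This removes the
hypotheses of automorphism invariance and continuity from a theory due to
Orr.
\end{abstract}

\maketitle

\section{Introduction}

A closed two-sided ideal is called stable if every automorphism of the
algebra preserves it. Building on \cite{OrrI}, Orr proved in
\cite[Theorem~3.18]{OrrII} that each non-zero stable ideal of a continuous
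nest algebra has the form
\begin{equation}\label{eq:orr}
  \{X\in\alg\cN : \lim_{P\in\Theta}\sup_{E\in P}\enorm{EXE}=0\},
\end{equation}
where $\Theta$ is an automorphism invariant set of families of intervals,
directed by refinement. He also showed that this limit is the quotient
norm, that $\Theta$ is unique up to cofinality, and that sums of stable
ideals are closed. Beyond this setting, the known descriptions concern
particular classes. They include the Jacobson radical \cite{RingroseI},
Larson's ideal \cite{Larson}, the weakly closed ideals \cite{ErdosPower},
the maximal ideals \cite{OrrMaxI,OrrMaxII}, and certain primitive ideals
\cite{OrrPrim}. Davidson, Donsig and Hudson \cite{DDH} studied norm-closed
bimodules through their support functions, which do not in general
determine the bimodule. We know of no earlier description of all closed
ideals, either for a continuous nest or for the upper triangular operators
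on $\ell^2$.

Here we give such a description for every nest. The form \eqref{eq:orr}
cannot be kept, because essential norms do not see the growth of finite
ranks (Example~\ref{eg:growth}). We therefore count intervals with
multiplicity, and call the resulting families barcodes, borrowing a word
from persistent homology \cite{Ghrist}. Our main result,
Theorem~\ref{thm:main}, is an order isomorphism between the closed bimodules
of $\alg\cN$ and an explicit class of nets of barcodes. For stable ideals of
continuous nests, \eqref{eq:orr} remains the more economical description,
and we neither use nor reprove it.

The classification rests on Theorem~\ref{thm:barcode}, which supplies a
substitute for the spectral projections of an operator. We prove it for
matrices, with constants independent of the dimension, in
Section~\ref{sec:matrices}, and for nests in Section~\ref{sec:existence}. In
Section~\ref{sec:norms} we compute the distance to any closed bimodule, and
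decide when one operator lies in the closed ideal generated by another. We
also show that Orr's quotient norm formula holds for every net $\Theta$ on
every nest. Section~\ref{sec:sums} treats sums and intersections, and
Section~\ref{sec:nonsep} extends the classification to nonseparable spaces.

Two deep results are used. The first is the paving theorem of Marcus,
Spielman and Srivastava \cite{MSS}, which passes from finite matrices to
arbitrary index sets by compactness. Its use in the ideal theory of nest
algebras is due to Orr \cite{OrrMaxII}.

\begin{thm}\label{thm:paving}
For each $\e>0$ there is an $r$ with the following property. If $\Gamma$ is
a bounded operator on $\ell^2(J)$ with zero diagonal, then there are
diagonal projections $Q_1,\dots,Q_r$ with sum $I$ such that
$\norm{\sum_kQ_k\Gamma Q_k}\le\e\norm{\Gamma}$.
\end{thm}

The second is a refinement due to Kyng, Luh and Song
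\cite[Theorem~1.4]{KLS}. We use it to replace real weights by integers, much
as related results are used to discretize frames in
\cite{FreemanSpeegle,Bownik}.

\begin{thm}\label{thm:kls}
Let $\xi_1,\dots,\xi_n$ be independent real random variables with finite
support, let $z_1,\dots,z_n\in\mathbb{C}^m$, and put
$\sigma^2=\norm{\sum_i\operatorname{Var}(\xi_i)(z_iz_i^*)^2}$. Then for some
outcome, $\norm{\sum_i(\xi_i-\mathbb{E}\xi_i)z_iz_i^*}\le4\sigma$.
\end{thm}

\section{Preliminaries}

Until Section~\ref{sec:nonsep}, $\cN$ is an arbitrary nest on a separable
complex Hilbert space $\cH$. Our general reference is \cite{DavidsonBook}. A
\emph{bimodule} is a subspace of $B(\cH)$ invariant under multiplication by
$\alg\cN$ on both sides, so that the ideals are the bimodules contained in
$\alg\cN$. Closed always means norm-closed, and $\norm{X+\cI}$ is the
distance from $X$ to $\cI$. We identify a projection with its range, and
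write
\[
  M_+=\inf\{L\in\cN:L>M\},\qquad N_-=\sup\{L\in\cN:L<N\}.
\]
The operator $z\mapsto\ip{z}{y}x$ is written $xy^*$, and $\norm{\cdot}_1$
and $\norm{\cdot}_2$ are the trace and Hilbert--Schmidt norms. A family of
vectors $(x_\alpha)$ is \emph{Bessel}, with bound $C$, if
$\sum x_\alpha x_\alpha^*\le CI$.

We need two classical facts \cite{Erdos}, \cite[Chapter~3]{DavidsonBook}.
Every finite rank operator in $\alg\cN$ is a finite sum of operators $xy^*$
with $x\in L$ and $y\in L_-^\perp$ for some $L\in\cN$. Also, some sequence
of finite rank contractions in $\alg\cN$ converges strongly to $I$.

\begin{defn}
A \emph{corner} is a pair $c=(M,N)$ in $\cN$ with $M<I$ and $N>0$. If $M<N$
we identify it with the interval $N-M$. Write $(M,N)\le(M',N')$ if $M'\le M$
and $N\le N'$. An \emph{inner pair} for $c$ is a pair of vectors $(u,v)$
with $u\in M^\perp$ and $v\in N$. An \emph{outer pair} for $c$ is a pair
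$(g,h)$ with $g\in M_+$ and $h\in N_-^\perp$.
\end{defn}

\begin{rem}\label{rem:pairs}
Let $(g,h)$ be an outer pair for $c=(M,N)$. Since $L>M$ implies $L\ge M_+$,
and $L<N$ implies $L\le N_-$, we have the following.
\begin{enumerate}
\item If $(u,v)$ is an inner pair for $c$, then $gu^*$ and $vh^*$ are in
$\alg\cN$.
\item If $c'\le c$, then $(g,h)$ is an outer pair for $c'$.
\item If $c\not\le(M',N')$, then $M'^\perp gh^*N'=0$.
\item If $c$ is an interval, then $gh^*\in\alg\cN$.
\end{enumerate}
\end{rem}

\begin{defn}
A \emph{barcode} is a countable, possibly empty, family $\beta=(c_\alpha)$
of corners, taken up to relabelling. Repetitions are allowed, and
$\beta\sqcup\gamma$ denotes the disjoint union. Let $\cF(\beta)$ be the set
of strongly convergent sums $\sum g_\alpha h_\alpha^*$, where
$(g_\alpha,h_\alpha)$ is an outer pair for $c_\alpha$ and the families
$(g_\alpha)$, $(h_\alpha)$ are Bessel.

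An operator $X$ \emph{detects} $\beta$ at level $a>0$ if there are inner
pairs $(u_\alpha,v_\alpha)$ for $c_\alpha$, consisting of vectors of norm at
most $1$, such that $(u_\alpha)$, $(v_\alpha)$ are Bessel and
$|\ip{Xv_\alpha}{u_\alpha}|\ge a$ for all $\alpha$.
\end{defn}

The set $\cF(\beta)$ is invariant under multiplication by $\alg\cN$ on both
sides, and $\cF(\beta)+\cF(\gamma)=\cF(\beta\sqcup\gamma)$. If $X$ detects
$\beta$ at level $a$ and $\norm{X-Y}<a$, then $Y$ detects $\beta$ at some
level. If $X\in\alg\cN$, every corner of a barcode detected by $X$ is an
interval.

The following theorem is proved in Sections~\ref{sec:matrices}
and~\ref{sec:existence}, independently of Section~\ref{sec:char}.

\begin{thm}\label{thm:barcode}
Let $X\in B(\cH)$ and $0<a<b$. There are a barcode $\beta$, detected by $X$
at level $a$, and an operator $T\in\cF(\beta)$ with $\norm{X-T}\le b$. The
Bessel bounds involved depend only on $a$, $b$ and an upper bound for
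$\norm{X}$.
\end{thm}

We shall apply Theorem~\ref{thm:kls} in the following form.

\begin{lem}\label{lem:round}
Let $z_1,\dots,z_n$ be vectors of norm at most $2$, and let $q_i\ge0$
satisfy $\norm{\sum q_iz_iz_i^*}\le C$. For each $\lambda>0$ there are
integers $n_i\ge0$ with
\[
  \Big\|\sum n_iz_iz_i^*-\lambda\sum q_iz_iz_i^*\Big\|\le8\sqrt{\lambda C}.
\]
\end{lem}

\begin{proof}
Let $\xi_i$ have mean $\lambda q_i$ and values in
$\{\lfloor\lambda q_i\rfloor,\lceil\lambda q_i\rceil\}$. Its variance is at
most $\lambda q_i$, so $\sigma^2\le4\lambda C$ in Theorem~\ref{thm:kls}.
\end{proof}

\section{Characterization of Closed Ideals}\label{sec:char}

\begin{lem}\label{lem:absorb}
Let $\cI$ be a closed bimodule. If $X$ detects $\beta$ at a level greater
than $\norm{X+\cI}$, then $\cF(\beta)\subseteq\cI$.
\end{lem}

\begin{proof}
After perturbing $X$ we may assume that $X\in\cI$ and that $X$ detects
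$\beta$ by means of pairs $(u_\alpha,v_\alpha)$. Let
$T=\sum g_\alpha h_\alpha^*\in\cF(\beta)$. Let $U,V,G,H:\ell^2\to\cH$ be the
bounded operators sending the standard basis to $(u_\alpha)$, $(v_\alpha)$,
$(g_\alpha)$, $(h_\alpha)$, so that $T=GH^*$. The diagonal $D$ of
$\Gamma=U^*XV$ is invertible. Given $\e>0$, Theorem~\ref{thm:paving}
provides diagonal projections with
$\norm{\sum_kQ_k\Gamma Q_k-D}\le\e$. By Remark~\ref{rem:pairs}(1), the
operators $GD^{-1}Q_kU^*$ and $VQ_kH^*$ lie in $\alg\cN$. Moreover
\[
  \sum_k(GD^{-1}Q_kU^*)X(VQ_kH^*)-T
  =GD^{-1}\Big(\sum_kQ_k\Gamma Q_k-D\Big)H^*.
\]
The right side has norm at most $\e\norm{GD^{-1}}\norm{H}$, so $T\in\cI$.
\end{proof}

\begin{defn}\label{def:ll}
Let $\beta=((M_i,N_i))_i$ and $\gamma=((M'_\alpha,N'_\alpha))_\alpha$ be
barcodes. Define the left and right \emph{gaps}
\[
  L_{i\alpha}=M_i^\perp(M'_\alpha)_+,\qquad
  R_{i\alpha}=N_i(N'_\alpha)_-^\perp ;
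\]
each is an interval or zero. Write $\beta\ll\gamma$ if there are an integer
$C$ and an at most $C$-to-one map $i\mapsto\varphi(i)$ such that
\[
  \#\{i:L_{i\varphi(i)}\le G\}\le C\rank G,\qquad
  \#\{i:R_{i\varphi(i)}\le G\}\le C\rank G
\]
whenever $G$ is an interval or zero.
\end{defn}

\begin{eg}
If $\cN$ is continuous, the two inequalities say only that
$M_i<M'_{\varphi(i)}$ and $N'_{\varphi(i)}<N_i$. So, for barcodes of
intervals, $\beta\ll\gamma$ means that each interval of $\beta$ has an
interval of $\gamma$ in its interior, and that these can be chosen with
bounded repetition.
\end{eg}

\begin{prp}\label{prp:ll}
For barcodes $\beta$ and $\gamma$ the following are equivalent.
\begin{enumerate}
\item $\beta\ll\gamma$.
\item $\beta$ is a finite union of barcodes, on each of which there are an
injective map $\varphi$ and orthonormal families $x_i\in L_{i\varphi(i)}$
and $y_i\in R_{i\varphi(i)}$.
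\item $\beta$ is a finite union of barcodes, each detected by an element of
$\cF(\gamma)$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix an orthonormal basis of each finite rank atom, and call these vectors
\emph{slots}. An interval of finite rank is spanned by the slots it
contains.

(1)$\Rightarrow$(2). A join of finitely many intervals is an orthogonal sum
of intervals, with each of the original ones lying under a single summand.
Hence any $k$ of the finite rank gaps $L_{i\varphi(i)}$ together contain at
least $k/C$ slots. Each contains only finitely many, so by Hall's theorem we
can choose a slot in each, using no slot more than $C$ times. Do the same on
the right. Join two indices if they share the value of $\varphi$, the left
slot, or the right slot. This graph has degree at most $3C$, so it can be
coloured with $3C+1$ colours. Split each colour class into four, according
to which of the two gaps have finite rank. On each piece, take the chosen
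slots when the gaps have finite rank, and choose orthonormal vectors
inductively when they have infinite rank.

(2)$\Rightarrow$(3). The partial isometry $\sum x_iy_i^*$ lies in
$\cF(\gamma)$. It detects the corresponding piece of $\beta$ by means of the
pairs $(x_i,y_i)$.

(3)$\Rightarrow$(1). We may suppose that a single operator
$\sum g_\alpha h_\alpha^*\in\cF(\gamma)$ detects $\beta$ at level $a$, by
means of pairs $(u_i,v_i)$. Let $B$ be a common Bessel bound for the four
families, and put
\[
  m(i,\alpha)=\min\{|\ip{g_\alpha}{u_i}|^2,|\ip{v_i}{h_\alpha}|^2\}.
\]
Since $a\le\sum_\alpha|\ip{g_\alpha}{u_i}||\ip{v_i}{h_\alpha}|$, the
Cauchy--Schwarz inequality gives $a^2\le2B\sum_\alpha m(i,\alpha)$. So there
are finitely supported probability vectors $q(i,\cdot)$ with
$q\le4Ba^{-2}m$. Clearly $\sum_im(i,\alpha)\le B^2$. If a projection $G$
commutes with $\cN$ and $L_{i\alpha}\le G$, then
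$\ip{g_\alpha}{u_i}=\ip{Gg_\alpha}{u_i}$, and
$\sum_{i,\alpha}|\ip{Gg_\alpha}{u_i}|^2\le B^2\rank G$. The right gaps are
similar. With $C=\max\{1,4B^3a^{-2}\}$ we therefore have, for all such $G$,
\begin{equation}\label{eq:loads}
  \sum_iq(i,\alpha)\le C,\quad
  \sum_{L_{i\alpha}\le G}q(i,\alpha)\le C\rank G,\quad
  \sum_{R_{i\alpha}\le G}q(i,\alpha)\le C\rank G.
\end{equation}
In particular, both gaps are non-zero when $q(i,\alpha)>0$.

Restrict for the moment to finitely many indices $i$. By \eqref{eq:loads}
and the max-flow min-cut theorem, whenever $L_{i\alpha}$ has finite rank we
can share the weight $q(i,\alpha)$ among its slots, in such a way that no
slot receives more than $C$ in total. When $L_{i\alpha}$ has infinite rank,
give the weight to a dummy slot reserved for $i$. Do the same on the right,
and couple the two distributions independently. This gives weights on
quadruples $(i,\alpha,e,f)$. Their total is $1$ for each $i$, and at most
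$C$ for each $\alpha$, each left slot $e$ and each right slot $f$.

Associate with a quadruple the direct sum of coordinate vectors
$z=\mathbf{1}_i\oplus\mathbf{1}_\alpha\oplus\mathbf{1}_e\oplus\mathbf{1}_f$.
Since $zz^*$ is at most four times its diagonal, the weighted sum of the
$zz^*$ has norm at most $4C$. Apply Lemma~\ref{lem:round} with
$\lambda=1024C$ to the quadruples of positive weight; the error is at most
$512C$. Reading off diagonal entries, we obtain a list of quadruples in
which every $i$ occurs, and no $\alpha$, $e$ or $f$ occurs more than
$1536C^2$ times. Keep one quadruple for each $i$.

Each $i$ has only finitely many possible quadruples, so by compactness such
a choice can be made for all $i$ at once. Let $\varphi(i)$ be the chosen
$\alpha$. An interval $G$ of finite rank contains exactly $\rank G$ slots,
so $\varphi$ shows that $\beta\ll\gamma$.
\end{proof}

\begin{defn}
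A \emph{net of barcodes} is a non-empty set $\Omega$ of barcodes which is
closed under $\sqcup$; it is directed by inclusion. Let $\cI(\Omega)$ be the
closure of $\bigcup_{\gamma\in\Omega}\cF(\gamma)$, which is a closed
bimodule. Call $\Omega$ \emph{round} if, for every barcode $\beta$,
\[
  \beta\in\Omega\iff\beta\ll\gamma\text{ for some }\gamma\in\Omega.
\]
For a closed bimodule $\cI$, let $\Omega(\cI)$ be the net of all finite
unions of barcodes detected by elements of $\cI$.
\end{defn}

\begin{thm}\label{thm:main}
The maps $\cI\mapsto\Omega(\cI)$ and $\Omega\mapsto\cI(\Omega)$ are mutually
inverse order isomorphisms between the closed bimodules of $\alg\cN$ and the
round nets of barcodes. The closed ideals correspond to the round nets whose
barcodes consist of intervals.
\end{thm}

\begin{proof}
Both maps preserve inclusion. Let $\cI$ be a closed bimodule. By
Lemma~\ref{lem:absorb}, $\cF(\gamma)\subseteq\cI$ for all
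$\gamma\in\Omega(\cI)$. By Theorem~\ref{thm:barcode}, these sets have dense
union in $\cI$. Thus $\cI(\Omega(\cI))=\cI$.

Next let $\Omega$ be any net. We claim that
\begin{equation}\label{eq:sat}
  \Omega(\cI(\Omega))=\{\beta:\beta\ll\gamma\text{ for some }
  \gamma\in\Omega\}.
\end{equation}
A barcode detected by an element of $\cI(\Omega)$ is detected by every
nearby operator, and hence by an element of $\cF(\gamma)$ for some
$\gamma\in\Omega$. For finitely many barcodes, one $\gamma$ will serve. So
\eqref{eq:sat} is the equivalence of (1) and (3) in
Proposition~\ref{prp:ll}.

Taking $\Omega=\Omega(\cI)$ in \eqref{eq:sat} shows that $\Omega(\cI)$ is
round. Taking $\Omega$ round shows that $\Omega(\cI(\Omega))=\Omega$.
Finally, elements of $\alg\cN$ detect only barcodes of intervals, and for
such barcodes $\cF(\gamma)\subseteq\alg\cN$ by Remark~\ref{rem:pairs}(4).
\end{proof}

\begin{cor}\label{cor:partial}
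Every closed bimodule is generated, as a closed bimodule, by the partial
isometries it contains. If $\cN$ is atomic, these may be taken to be partial
permutation matrices with respect to any given orthonormal basis of vectors
lying in atoms.
\end{cor}

\begin{proof}
If $\beta\in\Omega(\cI)$, then $\beta\ll\gamma$ for some
$\gamma\in\Omega(\cI)$. The partial isometries $\sum x_iy_i^*$ of
Proposition~\ref{prp:ll} lie in $\cF(\gamma)\subseteq\cI$. By
Lemma~\ref{lem:absorb}, the closed bimodule they generate contains
$\cF(\beta)$. In the atomic case, every $x_i$ and $y_i$ can be chosen from
the given basis.
\end{proof}

\begin{cor}
A closed ideal $\cI$ of $\alg\cN$ is stable if and only if $\Omega(\cI)$ is
invariant under every order automorphism of $\cN$ which preserves the ranks
of intervals.
\end{cor}

\begin{proof}
Every automorphism has the form $X\mapsto SXS^{-1}$ \cite{RingroseII}. The
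maps $\theta$ which such operators $S$ induce on $\cN$ are exactly the order
automorphisms preserving ranks \cite{DavidsonSim}. If $X$ detects $\beta$ by
means of pairs $(u,v)$, then $SXS^{-1}$ detects $\theta(\beta)$ by means of
a fixed multiple of the pairs $((S^*)^{-1}u,Sv)$. Hence
$\Omega(S\cI S^{-1})=\theta(\Omega(\cI))$.
\end{proof}

\section{Triangular Matrices}\label{sec:matrices}

In this section the nest consists of the subspaces
$N_i=\operatorname{span}\{e_1,\dots,e_i\}$ of $\mathbb{C}^n$. We write
$(i,j)$ for the corner $(N_{i-1},N_j)$. An inner pair $(u,v)$ for $(i,j)$
has $u$ supported in $[i,n]$ and $v$ in $[1,j]$. An outer pair $(g,h)$ has
$g$ supported in $[1,i]$ and $h$ in $[j,n]$. Our aim is the following
result.

\begin{thm}\label{thm:matrix}
For $0<a<b$ there is a constant $C$, independent of $n$, with the following
property. For each $n\times n$ contraction $X$ there are finitely many
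corners $c_\alpha$, with inner pairs of unit vectors $(u_\alpha,v_\alpha)$
and outer pairs $(g_\alpha,h_\alpha)$, such that all four families are
Bessel with bound $C$ and
\[
  \re\ip{Xv_\alpha}{u_\alpha}\ge a\quad\text{for all }\alpha,\qquad
  \Big\|X-\sum g_\alpha h_\alpha^*\Big\|\le b.
\]
\end{thm}

We first allow real multiplicities, which makes the problem convex. By
separation, it is then enough to compare outer and inner pairs against one
weight function at a time. This is done in Lemmas~\ref{lem:upper}
and~\ref{lem:lower}, after which Lemma~\ref{lem:round} restores integer
multiplicities.

We may assume that $b\le1$. Fix $X$, and fix numbers $a<s<b'<b$. All
constants will depend only on these four numbers. Write
$\ip{Y}{Z}=\tr(Z^*Y)$, and let $s_j(Y)$ be the singular values of $Y$.

A set $P$ of corners is \emph{hereditary} if $c'\le c\in P$ implies
$c'\in P$. For such a set, let $\cL(P)$ be the space of matrices supported
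in $P$, and let $\cU(P)$ be the space of matrices vanishing on $P$. The
latter is a bimodule over the upper triangular matrices. Put
\[
  \kappa(P)=\max\{\re\ip{X}{Z}-s\norm{Z}_1: Z\in\cL(P),\ \norm{Z}\le1\}.
\]
This is non-negative and increases with $P$. By duality, it is the trace
norm distance from $X$ to the set $\cU(P)+\{S:\norm{S}\le s\}$.

The first lemma is an instance of the decomposition of positive matrices
with a chordal pattern \cite{AHMR}. We include the short proof.

\begin{lem}\label{lem:rankone}
Let $P$ be hereditary. Each $R\in\cU(P)$ is a finite sum $\sum gh^*$, over
outer pairs for corners not in $P$, with $\sum gg^*\le|R^*|$ and
$\sum hh^*\le|R|$. Each $Z\in\cL(P)$ is a finite sum $\sum xy^*$, over inner
pairs for corners in $P$, with $\sum xx^*\le|Z^*|$ and $\sum yy^*\le|Z|$.
\end{lem}

\begin{proof}
Use the polar decomposition to write $R=AB^*$ with $AA^*=|R^*|$ and
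$BB^*=|R|$. Let $V_i=\operatorname{span}\{A^*e_l:l\ge i\}$, with
$V_{n+1}=0$. Choose an orthonormal basis of $V_1$ each of whose members $f$
lies in some $V_i\ominus V_{i+1}$. Then $R=\sum_f(Af)(Bf)^*$, and the two
inequalities hold for $g=Af$ and $h=Bf$.

If $f\in V_i\ominus V_{i+1}$, then $Af$ is supported in $[1,i]$. If also
$(i,j)\in P$, then $\ip{B^*e_j}{A^*e_l}=R_{lj}=0$ for all $l\ge i$, and so
$\ip{Bf}{e_j}=0$. Discard the terms with $Bf=0$. For each other term, let
$j$ be the first index in the support of $Bf$. Then $(Af,Bf)$ is an outer
pair for $(i,j)\notin P$. The second assertion follows by reversing the
order of the basis.
\end{proof}

\begin{defn}
An \emph{upper damper} is an upper triangular contraction $D$ with positive
diagonal entries. Lower dampers are defined similarly. Put
$\Delta(D)=-\log\det(DD^*)$.
\end{defn}

\begin{rem}\label{rem:damper}
Dampers play the part of outer functions; compare \cite{Pisier}. Upper
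dampers are closed under products, $\Delta$ is additive, and
\[
  \norm{I-D}_2^2\le2\sum_i(1-D_{ii})\le\Delta(D).
\]
By Cholesky factorization, every positive invertible contraction is $DD^*$
for an upper damper $D$. We use two cases.
\begin{enumerate}
\item If $0\le W\le\frac12I$ and $DD^*=I-W$, then $\Delta(D)\le2\tr W$.
\item For a matrix $Y$ and $t>0$, let $D=D(Y,t)$ satisfy
$DD^*=\psi(|Y|/t)$, where $\psi(x)=\min\{1,x^{-2}\}$. Then
$\norm{YD}\le t$ and $\Delta(D)=2\sum_j\log^+(s_j(Y)/t)$.
\end{enumerate}
All of this holds equally for lower dampers.
\end{rem}

\begin{lem}\label{lem:split}
If $P$ is hereditary, then $X=R+S+F$ with $R\in\cU(P)$, $\norm{R}\le4$,
$\norm{S}\le s$ and $\norm{F}_2^2\le16\kappa(P)$.
\end{lem}

\begin{proof}
Write $X=R_0+S+F_0$ with $R_0\in\cU(P)$, $\norm{S}\le s$ and
$\norm{F_0}_1=\kappa(P)$. Put $Y=X-S$, so that $\norm{Y}\le2$. Let
$D=D(R_0,4)$ be upper, and put $R=R_0D\in\cU(P)$. Since
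$s_j(R_0)\le2+s_j(F_0)$, we have $\Delta(D)\le\kappa(P)/2$. Now
\[
  F=Y-R=Y(I-D)+F_0D.
\]
Here $\norm{Y(I-D)}_2^2\le2\kappa(P)$. Also $\norm{F_0D}=\norm{YD-R}\le6$,
so $\norm{F_0D}_2^2\le6\kappa(P)$. Finally $(\sqrt2+\sqrt6)^2<16$.
\end{proof}

The next lemma replaces spectral projections by triangular matrices. It is
modelled on Bourgain's analytic partition of unity \cite{Bourgain}.

\begin{lem}\label{lem:partition}
For each $\eta>0$ there is a $K\ge2$ with the following property. For any
matrix $Z$ there are numbers $t_k=\theta K^k>0$, upper triangular matrices
$A_k$, lower triangular matrices $B_k$, and matrices $Z_k$, where $k$ runs
over a finite interval of integers, such that
\begin{enumerate}
\item $Z=\sum Z_k$, $\sum\norm{Z_k}_1=\norm{Z}_1$ and
$\norm{Z_k}\le Kt_k$;
\item $\sum A_kA_k^*\le8I$ and $\sum B_kB_k^*\le8I$;
\item $\sum t_k(\norm{A_k}_2^2+\norm{B_k}_2^2)\le\eta\norm{Z}_1$;
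\item $\sum\norm{A_k^*ZB_k-Z_k}_1\le\eta\norm{Z}_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell(t)=\sum_{s_j(Z)>t}\big(1+2\log(s_j(Z)/t)\big)$, so that
$\int_0^\infty\ell(t)\,dt=3\norm{Z}_1$. Average over $\theta\in[1,K)$ with
respect to $d\theta/(\theta\log K)$. This gives a $\theta$ for which,
writing $\ell_k=\ell(t_k)$,
\begin{equation}\label{eq:lambda}
  \Lambda:=\sum_{k\in\mathbb{Z}}t_k\ell_k\le\frac{3\norm{Z}_1}{\log K}.
\end{equation}
Let $Y=|Z^*|$, and let $Q_k$ be its spectral projection for $(t_k,\infty)$.
Note that $\rank Q_k\le\ell_k$. Put $\Pi_k=Q_k-Q_{k+1}$ and $Z_k=\Pi_kZ$.
Let $k$ run from $k_0$ to $k_1$, where $(t_{k_0},t_{k_1+1}]$ contains all
non-zero singular values of $Z$. Then (1) holds.

The following dampers are all upper. Let $O_k=D(Y,t_k)$, so that
$\Delta(O_k)\le\ell_k$. Starting from $D_{k_1}=I$ and working downwards,
define
\begin{align*}
  A_k&=D_k(I-O_k), & G_kG_k^*&=I-\tfrac18(I-O_k)(I-O_k)^*,\\
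  G_k'&=D(YD_kG_k,t_k), & D_{k-1}&=D_kG_kG_k'.
\end{align*}
Then $D_{k-1}D_{k-1}^*\le D_kD_k^*-\frac18A_kA_k^*$, which telescopes to
$\sum A_kA_k^*\le8I$. Remark~\ref{rem:damper} gives
$\Delta(G_k)\le\ell_k/4$ and $\Delta(G_k')\le\ell_k$, and hence
\[
  \norm{A_k}_2^2\le\ell_k,\qquad \norm{YD_k}\le t_{k+1},\qquad
  \norm{I-D_k}_2^2\le2\sum_{j>k}\ell_j.
\]
Now expand
\begin{align*}
  Y^{1/2}(A_k-\Pi_k)={}&Y^{1/2}Q_{k+1}D_k(I-O_k)
    +Y^{1/2}Q_{k+1}^\perp(D_k-I)(I-O_k)\\
  &+Y^{1/2}Q_k^\perp(I-O_k)-Y^{1/2}\Pi_kO_k.
\end{align*}
The first term has norm at most $2t_{k+1}^{1/2}$ and rank at most
$\ell_{k+1}$. The last has norm at most $t_k^{1/2}$ and rank at most
$\ell_k$. So the squared Hilbert--Schmidt norms of the four terms are at
most
\[
  4t_{k+1}\ell_{k+1},\qquad 8t_{k+1}\sum_{j>k}\ell_j,\qquad
  t_k\ell_k,\qquad t_k\ell_k.
\]
Since $\sum_{k<j}t_{k+1}\le2t_j$, summation gives
$\sum_k\norm{Y^{1/2}(A_k-\Pi_k)}_2^2\le88\Lambda$.

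Construct $B_k$ in the same way from $Y'=|Z|$ and its spectral projections
$\Pi_k'$, using lower dampers. This completes (2), and the sum in (3) is at
most $2\Lambda$. We have $Z=Y^{1/2}VY'^{1/2}$ for a unitary $V$, and
$Z_k=\Pi_kZ\Pi_k'$. Also
$\sum\norm{Y^{1/2}\Pi_k}_2^2=\sum\norm{Y'^{1/2}\Pi'_k}_2^2=\norm{Z}_1$. By
the Cauchy--Schwarz inequality, the sum in (4) is at most
$2(88\Lambda\norm{Z}_1)^{1/2}+88\Lambda$. In view of \eqref{eq:lambda}, both
(3) and (4) hold once $K$ is large enough in terms of $\eta$.
\end{proof}

\begin{defn}
An \emph{outer system} is a finite family of outer pairs
$(g_\alpha,h_\alpha)$ for corners $c_\alpha$, with $(g_\alpha)$ and
$(h_\alpha)$ Bessel with bound $32$. Its \emph{sum} and \emph{cost} are
\[
  T=\sum g_\alpha h_\alpha^*,\qquad
  m(c)=\sum_{c_\alpha=c}(\norm{g_\alpha}^2+\norm{h_\alpha}^2).
\]
An \emph{inner system} is a finite family of inner pairs of unit vectors
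$(u_i,v_i)$ for corners $c_i$, with weights $p_i>0$, such that
\[
  \re\ip{Xv_i}{u_i}\ge a,\qquad
  \sum p_iu_iu_i^*\le\frac4aI,\qquad \sum p_iv_iv_i^*\le\frac4aI.
\]
Its \emph{mass} is $\mu(c)=\sum_{c_i=c}p_i$.
\end{defn}

For functions on corners, write $w\cdot m=\sum_cw(c)m(c)$. If $w\ge0$ is
decreasing, then the sets $\{w>t\}$ are hereditary, and we put
\[
  \Phi(w)=\int_0^\infty\kappa(\{w>t\})\,dt.
\]

\begin{lem}\label{lem:upper}
There is a constant $C_1$ such that, for every matrix $Z$ and every
decreasing $w\ge0$, some outer system satisfies
\[
  \re\ip{X-T}{Z}+w\cdot m\le b'\norm{Z}_1+C_1\Phi(w).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:partition} with $\eta=(b'-s)/9$. Let $P_k=\{w>t_k\}$,
and write $X=R_k+S_k+F_k$ as in Lemma~\ref{lem:split} for $P_k$. Decompose
$R_k=\sum gh^*$ by Lemma~\ref{lem:rankone}. The pairs $(A_kg,B_kh)$ are
outer pairs for corners at which $w\le t_k$. Taken together over all $k$,
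they form an outer system, by Lemma~\ref{lem:partition}(2). Its sum is
$T=\sum A_kR_kB_k^*$, and by Lemma~\ref{lem:partition}(3),
\[
  w\cdot m\le4\sum t_k(\norm{A_k}_2^2+\norm{B_k}_2^2)\le4\eta\norm{Z}_1.
\]
Since $\ip{T}{Z}=\sum\ip{R_k}{A_k^*ZB_k}$, Lemma~\ref{lem:partition}(4)
gives
\begin{align*}
  \re\ip{X-T}{Z}&\le4\eta\norm{Z}_1+\sum\re\ip{S_k+F_k}{Z_k}\\
  &\le(s+4\eta)\norm{Z}_1+\sum\norm{F_k}_2\norm{Z_k}_2.
\end{align*}
Moreover
\[
  \norm{F_k}_2\norm{Z_k}_2\le4\big(\kappa(P_k)Kt_k\norm{Z_k}_1\big)^{1/2}
  \le\eta\norm{Z_k}_1+4K\eta^{-1}t_k\kappa(P_k).
\]
Since $t_k\le2(t_k-t_{k-1})$, we have $\sum t_k\kappa(P_k)\le2\Phi(w)$. The
lemma follows with $C_1=8K/\eta$.
\end{proof}

\begin{lem}\label{lem:lower}
There is a constant $C_2$ such that, for every decreasing $w\ge0$, some
inner system satisfies $\Phi(w)\le C_2\,w\cdot\mu$.
\end{lem}

\begin{proof}
We may assume that $\Phi(w)>0$. Let $\sigma=(s-a)/2$, and fix $\rho>1$ with
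$2/\sqrt{\rho-1}\le\sigma$. The function $f(t)=\kappa(\{w>t\})$ is a
decreasing, right continuous step function which vanishes for large $t$.
Choose an integer $k_0$ with $\rho^{k_0}$ below all its positive values. Let
$k$ run over the integers $k\ge k_0$ with $\rho^k\le f(0)$, and put
\[
  t_k=\sup\{t:f(t)\ge\rho^k\},\qquad P_k=\{w\ge t_k\}.
\]
Then $\kappa(P_k)\ge\rho^k$ and $\Phi(w)\le\sum\rho^{k+1}t_k$. As $X$ is a
contraction, a maximizer in the definition of $\kappa(P_k)$ has trace norm
at least $\rho^k$. Scaling it down, we find $Z_k\in\cL(P_k)$ with
\[
  \norm{Z_k}\le1,\qquad\norm{Z_k}_1=\rho^k,\qquad\re\ip{X}{Z_k}\ge s\rho^k.
\]

Define lower dampers by $A_{k_0}=I$ and $A_{k+1}=A_kG_k$, where $G_k$ is the
lower damper with $G_kG_k^*=I-\frac12|Z_k^*|$. Telescoping and
Remark~\ref{rem:damper} give
\[
  \sum A_k|Z_k^*|A_k^*\le2I,\qquad
  \norm{I-A_k}_2^2\le\sum_{j<k}\rho^j\le\frac{\rho^k}{\rho-1}.
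\]
Construct upper dampers $B_k$ in the same way from the $|Z_k|$. Since
$\norm{Z_k}_2^2\le\rho^k$, we have
$\norm{A_kZ_kB_k^*-Z_k}_1\le\sigma\rho^k$.

Decompose $Z_k$ by Lemma~\ref{lem:rankone}, and apply $A_k$ and $B_k$ to the
two members of each pair. We obtain $A_kZ_kB_k^*=\sum xy^*$, over inner
pairs for corners in $P_k$. For each $k$, the sums $\sum\norm{x}^2$ and
$\sum\norm{y}^2$ are at most $\rho^k$. Over all $k$ together, the $x$'s and
the $y$'s are Bessel with bound $2$. Thus for each $k$,
\[
  \sum\Big(\re\ip{Xy}{x}-\frac a2(\norm{x}^2+\norm{y}^2)\Big)
  \ge(s-\sigma-a)\rho^k=\sigma\rho^k.
\]
Keep only the pairs whose summand is positive. For these put
$p=\norm{x}\norm{y}$, $u=x/\norm{x}$ and $v=y/\norm{y}$. Then
\[
  p\ge\re\ip{Xy}{x}>\frac a2(\norm{x}^2+\norm{y}^2)\ge ap.
\]
It follows that $\re\ip{Xv}{u}>a$, and that $\norm{x}/\norm{y}$ and its
reciprocal are at most $2/a$. Hence $puu^*\le(2/a)xx^*$ and
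$pvv^*\le(2/a)yy^*$, and we have an inner system. The weights coming from
$Z_k$ total at least $\sigma\rho^k$, and belong to corners at which
$w\ge t_k$. Therefore
$w\cdot\mu\ge\sigma\sum\rho^kt_k\ge(\sigma/\rho)\Phi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The pairs $(T,m)$ arising from outer systems form a compact convex set.
Indeed, they depend linearly on the matrices
$\sum_{c_\alpha=c}(g_\alpha\oplus h_\alpha)(g_\alpha\oplus h_\alpha)^*$.
These are arbitrary positive matrices on prescribed subspaces, subject only
to the two Bessel bounds. The masses of inner systems also form a compact
convex set. For this, note that the triples $(\mathbf{1}_c,uu^*,vv^*)$, with
$(u,v)$ an inner pair of unit vectors for $c$ and $\re\ip{Xv}{u}\ge a$, form
a compact subset of a hyperplane missing the origin. They therefore generate
a closed convex cone, of which the two operator inequalities cut out a
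compact convex part.

Let $C_3=C_1C_2$. We claim that there are an outer system and an inner
system with
\begin{equation}\label{eq:fractional}
  \norm{X-T}\le b',\qquad m(c)\le C_3\mu(c)\quad\text{for all }c.
\end{equation}
If not, the compact convex set of pairs $(X-T,m-C_3\mu)$ is strictly
separated from $\{(Y,f):\norm{Y}\le b',\ f\le0\}$. So there are a matrix $Z$
and a function $w\ge0$ such that, for all outer and inner systems,
\begin{equation}\label{eq:sep}
  \re\ip{X-T}{Z}+w\cdot m-C_3\,w\cdot\mu>b'\norm{Z}_1.
\end{equation}
The function $w_*(c)=\min_{c'\le c}w(c')$ is decreasing, and $w_*\le w$.
Apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} to $w_*$. Using
Remark~\ref{rem:pairs}(2), reassign each outer pair to a corner at which the
minimum defining $w_*$ is attained. The resulting systems satisfy
\[
  \re\ip{X-T}{Z}+w\cdot m\le b'\norm{Z}_1+C_1\Phi(w_*)
  \le b'\norm{Z}_1+C_3\,w\cdot\mu.
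\]
This contradicts \eqref{eq:sep}, and proves \eqref{eq:fractional}.

Take systems satisfying \eqref{eq:fractional}. Put
$r_\alpha=\norm{g_\alpha}^2+\norm{h_\alpha}^2$, and discard the pairs with
$r_\alpha=0$. Whenever $c_\alpha=c_i=c$, define
\[
  q_{\alpha i}=\frac{r_\alpha p_i}{\mu(c)},\qquad
  z_{\alpha i}=r_\alpha^{-1/2}g_\alpha\oplus r_\alpha^{-1/2}h_\alpha
  \oplus u_i\oplus v_i.
\]
Then $\norm{z_{\alpha i}}^2=3$, $\sum_iq_{\alpha i}=r_\alpha$ and
$\sum_\alpha q_{\alpha i}\le C_3p_i$. The positive $4\times4$ block matrix
$\sum q_{\alpha i}z_{\alpha i}z_{\alpha i}^*$ has $T$ as its $(1,2)$ block.
Its norm is at most the sum of the norms of its diagonal blocks, and so at
most $C_4=64+8C_3/a$.

Choose $\lambda\ge1$ with $8\sqrt{C_4/\lambda}\le b-b'$, and let
$n_{\alpha i}$ be the integers given by Lemma~\ref{lem:round}. Take
$n_{\alpha i}$ copies of the corner $c_\alpha$, each with inner pair
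$(u_i,v_i)$ and outer pair
$(\lambda^{-1}r_\alpha^{-1/2}g_\alpha,\,r_\alpha^{-1/2}h_\alpha)$. The
$(1,2)$ block shows that the new sum is within $b-b'$ of $T$. The diagonal
blocks show that all four families have Bessel bound
$\lambda C_4+8\sqrt{\lambda C_4}$.
\end{proof}

\section{Existence of Barcodes}\label{sec:existence}

We return to a general nest and prove Theorem~\ref{thm:barcode}. The
reduction to finite rank uses the method of quasicentral approximate units
\cite{Arveson}.

\begin{lem}\label{lem:unit}
Let $X$ be a contraction and $0<\eta<1$. There are finite rank contractions
$D_m,W_m\in\alg\cN$, for $m\ge1$, with the following properties. The row and
the column with entries $D_m$ have norm at most $1+\eta$, the row and the
column with entries $W_m$ have norm at most $3$, and
\[
  \Big\|X-\sum_mD_mW_mXW_mD_m\Big\|\le5\eta.
\]
\end{lem}

\begin{proof}
Let $p_n$ be finite rank projections increasing to $I$, and let $e_n$ be
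finite rank contractions in $\alg\cN$ tending strongly to $I$. The pairs
$(p_nX-Xp_n,\,p_n-e_n)$ tend weakly to zero in the Banach space of pairs of
compact operators. By Mazur's theorem, every tail of $(p_n)$ has a finite
convex combination $f$ for which both $\norm{fX-Xf}$ and the distance from
$f$ to the finite rank operators of $\alg\cN$ are as small as we please.
Choose such $f_1,f_2,\dots$ from successive disjoint blocks, and put $f_m=0$
for $m\le0$. Then $f_{m+1}f_m=f_m$, and $f_m$ increases to $I$. The positive
contractions
\[
  d_m=(f_m-f_{m-1})^{1/2},\qquad w_m=f_{m+1}-f_{m-2}
\]
satisfy $w_md_m=d_mw_m=d_m$, $\sum d_m^2=I$ and $\sum w_m^2\le3I$.

The square root is a uniform limit on $[0,1]$ of polynomials vanishing at
$0$. So, by prescribing small enough errors for the $f_m$ in advance, we can
arrange that $\norm{d_mX-Xd_m}\le2^{-m}\eta$. We can arrange at the same
time that $d_m$ and $w_m$ are within $2^{-m}\eta$ of finite rank
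contractions $D_m$ and $W_m$ in $\alg\cN$. The row and column bounds follow.
Finally $\norm{X-\sum d_mXd_m}\le\eta$, and $D_mW_mXW_mD_m$ is within
$4\cdot2^{-m}\eta$ of $d_mw_mXw_md_m=d_mXd_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barcode}]
By scaling, assume that $\norm{X}\le1$. Choose $b_0\in(a,b)$ and $0<\eta<1$
with $5\eta+(1+\eta)^2b_0\le b$. Apply Lemma~\ref{lem:unit}, and put
$X_m=W_mXW_m$.

Fix $m$. Write $D_m$ as a finite sum of operators $xy^*$ with $x\in L$ and
$y\in L_-^\perp$. Let $\cN_m$ be a finite subnest containing $0$, $I$, and
all these $L$ and $L_-$. Choose a finite dimensional subspace which reduces
$\cN_m$ and contains the ranges of $X_m$ and $X_m^*$. Give it an orthonormal
basis whose vectors lie in the atoms of $\cN_m$, listed in order. Apply
Theorem~\ref{thm:matrix} to $X_m$ in this basis, with the numbers $a$ and
$b_0$. We obtain finitely many quadruples $(u,v,g,h)$, and an operator
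$T_m=\sum gh^*$ with $\norm{X_m-T_m}\le b_0$.

For each quadruple there are consecutive elements $M<M'$ of $\cN_m$, and
consecutive elements $N'<N$, such that
\[
  u\in M^\perp,\qquad g\in M',\qquad v\in N,\qquad h\in N'^\perp.
\]
We claim that $(D_mg,D_m^*h)$ is an outer pair for the corner $(M,N)$ of
$\cN$. Consider a term $xy^*$ of $D_m$. If $\ip{g}{y}\ne0$, then $L_-<M'$,
so $L_-\le M$, and hence $x\in L\le M_+$. If $\ip{h}{x}\ne0$, then $L>N'$,
so $L\ge N$, and hence $y\in L_-^\perp\le N_-^\perp$. This proves the claim.
Also $(W_m^*u,W_mv)$ is an inner pair for $(M,N)$. Its vectors have norm at
most $1$, and $\re\ip{XW_mv}{W_m^*u}\ge a$.

Let $\beta$ consist of all these corners, for all $m$. By the row and column
bounds, the four new families are Bessel with bound $9C$, where $C$ is the
constant of Theorem~\ref{thm:matrix}. So $X$ detects $\beta$ at level $a$,
and $T=\sum D_mT_mD_m$ lies in $\cF(\beta)$. Finally
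\[
  \norm{X-T}\le5\eta+\Big\|\sum D_m(X_m-T_m)D_m\Big\|
  \le5\eta+(1+\eta)^2b_0\le b.\qedhere
\]
\end{proof}

\section{Quotient Norms}\label{sec:norms}

We now express the distance to a closed bimodule in terms of compressions.
Throughout this section, $P$ ranges over the finite sets of corners unless
stated otherwise.

\begin{defn}
For $X\in B(\cH)$, $\e>0$ and a barcode $\gamma=(c_\alpha)$, put
\begin{align*}
  \kappa_\e(X,P)&=\inf\{\norm{K}_1:\norm{M^\perp(X-K)N}\le\e
    \text{ for all }(M,N)\in P\},\\
  n_\gamma(P)&=\#\{\alpha:c_\alpha\le c\text{ for some }c\in P\}.
\end{align*}
Both take values in $[0,\infty]$. For functions of $P$, write
$f\lesssim f'$ if $f\le Cf'$ for some constant $C>0$. Define
\[
  \norm{X}_\gamma=\inf\{\e>0:\kappa_\e(X,\cdot)\lesssim n_\gamma\}.
\]
\end{defn}

When $X\in\alg\cN$ and $E=N-M$ is an interval, $M^\perp XN$ is the diagonal
compression $EXE$. Note that $\norm{X}_\gamma$ decreases as $\gamma$ grows.

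\begin{lem}\label{lem:count}
Let $\beta$ and $\gamma$ be barcodes.
\begin{enumerate}
\item If $\norm{X-T}\le\e$ for some $T\in\cF(\gamma)$, then
$\kappa_\e(X,\cdot)\lesssim n_\gamma$.
\item If $X$ detects $\beta$ at a level $a>\e$, then
$n_\beta\lesssim\kappa_\e(X,\cdot)$.
\item If $n_\beta\lesssim n_\gamma$, then
$\cF(\beta)\subseteq\cF(\gamma\sqcup\dots\sqcup\gamma)$ for some finite
number of copies of $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $T=\sum g_\alpha h_\alpha^*$, with Bessel bounds $B$. Let $K$ be the
sum of the terms counted by $n_\gamma(P)$. Then
$\norm{K}_1\le Bn_\gamma(P)$, and by Remark~\ref{rem:pairs}(3),
$M^\perp(X-K)N=M^\perp(X-T)N$ for $(M,N)\in P$.

(2) Let the detecting pairs $(u_i,v_i)$ have Bessel bounds $B$, and let $K$
be as in the definition of $\kappa_\e(X,P)$. Each $i$ counted by
$n_\beta(P)$ satisfies $|\ip{Kv_i}{u_i}|\ge a-\e$. On the other hand,
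$\sum_i|\ip{Kv_i}{u_i}|\le B\norm{K}_1$.

(3) Write $\beta=(c_i)$ and $\gamma=(c'_\alpha)$, and let
$n_\beta\le Cn_\gamma$ with $C$ an integer. Consider first those $i$ for
which only finitely many $\alpha$ satisfy $c'_\alpha\le c_i$. Taking $P$ to
consist of finitely many of these $c_i$ verifies Hall's condition. So on
these indices there is an at most $C$-to-one map $\varphi$ with
$c'_{\varphi(i)}\le c_i$. On the remaining indices, an injective map with
this property can be chosen inductively. By Remark~\ref{rem:pairs}(2),
$C+1$ copies of $\gamma$ suffice.
\end{proof}

\begin{thm}\label{thm:norm}
Let $\Omega$ be any net of barcodes, and let $\cI=\cI(\Omega)$. For all
$X\in B(\cH)$,
\[
  \norm{X+\cI}=\lim_{\gamma\in\Omega}\norm{X}_\gamma.
\]
In particular, every closed ideal $\cI$ of $\alg\cN$ is the kernel of this
limit, taken over the net $\Omega(\cI)$.
\end{thm}

\begin{proof}
The limit is an infimum, and it is at most $\norm{X+\cI}$ by
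Lemma~\ref{lem:count}(1). Conversely, suppose that
$\kappa_\e(X,\cdot)\lesssim n_\gamma$ for some $\gamma\in\Omega$. Given
$\e<a<b$, take $\beta$ and $T$ from Theorem~\ref{thm:barcode}. By
Lemma~\ref{lem:count}(2), $n_\beta\lesssim n_\gamma$. By
Lemma~\ref{lem:count}(3), $T\in\cI$. Hence $\norm{X+\cI}\le b$ for every
$b>\e$.
\end{proof}

\begin{cor}\label{cor:member}
The distance from $Y$ to the closed bimodule generated by $X$ is
\[
  \inf\{\e>0:\kappa_\e(Y,\cdot)\lesssim\kappa_\delta(X,\cdot)
  \text{ for some }\delta>0\}.
\]
\end{cor}

\begin{proof}
Let $\gamma_k$ be the barcode given by Theorem~\ref{thm:barcode} for $X$,
with $a=1/(2k)$ and $b=1/k$. Let $\Omega$ be the net generated by the
$\gamma_k$. By Lemma~\ref{lem:absorb}, $\cI(\Omega)$ is the closed bimodule
generated by $X$. By Lemma~\ref{lem:count},
\[
  \kappa_{1/k}(X,\cdot)\lesssim n_{\gamma_k}\lesssim
  \kappa_{1/(3k)}(X,\cdot).
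\]
Since $\kappa_\delta$ increases as $\delta$ decreases, the result follows
from Theorem~\ref{thm:norm}.
\end{proof}

The next corollary extends \cite[Theorem~5.8]{OrrII}, where $\cN$ is
continuous and $\Theta$ is automorphism invariant. Here the families
$P\in\Theta$ may be infinite.

\begin{cor}\label{cor:ess}
Let $\Theta$ be any set of families of intervals of $\cN$ which is directed
by refinement, and let $\cI$ be the ideal \eqref{eq:orr}. For all
$X\in\alg\cN$,
\[
  \norm{X+\cI}=\lim_{P\in\Theta}\sup_{E\in P}\enorm{EXE}.
\]
\end{cor}

\begin{proof}
The limit is a seminorm which vanishes on $\cI$ and is dominated by the
norm, so it is at most $\norm{X+\cI}$. Conversely, suppose that
$\sup_{E\in P}\enorm{EXE}<a<b$ for some $P\in\Theta$. Take $\beta$ and $T$
from Theorem~\ref{thm:barcode}. Then $\beta$ consists of intervals, so
$T\in\alg\cN$. A Bessel sequence tends weakly to zero. So if infinitely many
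members of $\beta$ lay under some $E\in P$, we would have
$\enorm{EXE}\ge a$. By Remark~\ref{rem:pairs}(3), $ETE$ therefore has finite
rank for every $E\in P$. Thus $T\in\cI$ and $\norm{X+\cI}\le b$.
\end{proof}

Multiplicities cannot be dispensed with, even for continuous nests and for
ideals containing the compact operators of the algebra.

\begin{eg}\label{eg:growth}
Let $\cN$ be continuous, and let $I=N_1>N_2>\cdots$ decrease to $0$. Choose
$M_n\in\cN$ with $N_{n+1}<M_n<N_n$. Let $W$ and $W'$ be direct sums of
partial isometries from $N_n-M_n$ into $M_n-N_{n+1}$, of ranks $1$ and $n$
respectively. For every interval $E$ we have $\enorm{EWE}=\enorm{EW'E}$:
both are $1$ if the lower endpoint of $E$ is $0$, and both vanish otherwise.
So an ideal of the form \eqref{eq:orr} which contains $W$ also contains
$W'$.

Let $\cI$ be the closed ideal generated by $W$ and the compact operators in
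$\alg\cN$. Each element of $\cI$ is a norm limit of operators
$\sum_{l=1}^rA_lWB_l+K$, with $A_l,B_l\in\alg\cN$ and $K$ of finite rank.
The compression of such an operator to $N_{k+1}^\perp$ has rank at most
$rk+\rank K$. The compression of $W'$ is a partial isometry of rank
$k(k+1)/2$. Hence $\norm{W'+\cI}=1$, and $\cI$ is not of the form
\eqref{eq:orr}.
\end{eg}

\section{Sums of Ideals}\label{sec:sums}

For stable ideals of a continuous nest algebra, the sum of two ideals was
shown to be closed in \cite[Lemma~6.1]{OrrII}. We follow the same route,
through the quotient norm of an intersection.

\begin{prp}\label{prp:meet}
For any non-empty family of closed bimodules $\cI_j$ and any $X\in B(\cH)$,
\[
  \Big\|X+\bigcap_j\cI_j\Big\|=\sup_j\norm{X+\cI_j}.
\]
\end{prp}

\begin{proof}
The left side is clearly at least the right. If
$\sup_j\norm{X+\cI_j}<a<b$, take $\beta$ and $T$ from
Theorem~\ref{thm:barcode}. By Lemma~\ref{lem:absorb}, $T$ lies in every
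$\cI_j$, so the left side is at most $b$.
\end{proof}

\begin{thm}\label{thm:sums}
If $\cI$ and $\cJ$ are closed bimodules, then $\cI+\cJ$ is closed, and
\[
  \Omega(\cI+\cJ)=\{\beta\sqcup\gamma:\beta\in\Omega(\cI),\
  \gamma\in\Omega(\cJ)\}.
\]
The lattice of closed bimodules is distributive, and hence so is the lattice
of closed ideals.
\end{thm}

\begin{proof}
For $X\in\cJ$, Proposition~\ref{prp:meet} gives
$\norm{X+\cI\cap\cJ}=\norm{X+\cI}$. So the natural map of
$\cJ/(\cI\cap\cJ)$ onto $(\cI+\cJ)/\cI$ is isometric. The latter space is
therefore complete, and $\cI+\cJ$ is closed.

Suppose that $Y+Z$ detects a barcode at level $a$. Using the same vectors,
we can split the barcode into two parts, detected at level $a/2$ by $Y$ and
by $Z$ respectively. This gives one inclusion in the formula for
$\Omega(\cI+\cJ)$, and the other is immediate.

Finally, let $X\in\cI\cap(\cJ_1+\cJ_2)$ and $b>0$. Take $\beta$ and $T$ from
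Theorem~\ref{thm:barcode}, with $a=b/2$. Split
$\beta=\beta_1\sqcup\beta_2$, with $\beta_k$ detected by an element of
$\cJ_k$. Since $X$ also detects $\beta_k$, Lemma~\ref{lem:absorb} gives
$\cF(\beta_k)\subseteq\cI\cap\cJ_k$. So $T$ belongs to the closed set
$(\cI\cap\cJ_1)+(\cI\cap\cJ_2)$. As $b$ was arbitrary, so does $X$. The
reverse inclusion is trivial.
\end{proof}

\section{Nonseparable Spaces}\label{sec:nonsep}

Now let $\cH$ be any infinite dimensional Hilbert space, and allow barcodes
of cardinality at most $\dim\cH$. We take condition (2) of
Proposition~\ref{prp:ll} as the definition of $\beta\ll\gamma$. The counting
description in Definition~\ref{def:ll}, and the results of
Section~\ref{sec:norms}, are asserted only for separable spaces.

\begin{prp}
With these conventions, Theorems~\ref{thm:barcode}, \ref{thm:main}
and~\ref{thm:sums} and Proposition~\ref{prp:meet} hold for every nest on
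$\cH$.
\end{prp}

\begin{proof}
It suffices to extend Theorem~\ref{thm:barcode} and the implication
(3)$\Rightarrow$(2) of Proposition~\ref{prp:ll}. The other steps in the
proofs of the listed results do not use separability.

For $\xi\in\cH$ the set $\{N\xi:N\in\cN\}$ is separable, since
$\norm{N\xi-M\xi}^2=\norm{N\xi}^2-\norm{M\xi}^2$ for $M\le N$. Hence every
vector lies in a separable subspace reducing both $\cN$ and $X$, and $\cH$
is an orthogonal sum of such subspaces $\cH_j$. Apply
Theorem~\ref{thm:barcode} on each $\cH_j$. Given a corner $(M_0,N_0)$ of the
restricted nest, let $M$ be the largest element of $\cN$ restricting to
$M_0$, and let $N$ be the smallest element restricting to $N_0$. Inner and
outer pairs for $(M_0,N_0)$ are then inner and outer pairs for $(M,N)$. The
Bessel bounds do not depend on $j$, so the direct sum proves
Theorem~\ref{thm:barcode} on $\cH$.

Next suppose that $\sum g_\alpha h_\alpha^*\in\cF(\gamma)$ detects $\beta$
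at level $a$, by means of pairs $(u_i,v_i)$, with common Bessel bound $B$.
Any vector is orthogonal to all but countably many members of a Bessel
family. So we can choose the separable subspaces $\cH_j$, reducing $\cN$, in
such a way that each pair $(u_i,v_i)$ and each pair $(g_\alpha,h_\alpha)$
lies in a single $\cH_j$. Carry out the proofs of
(3)$\Rightarrow$(1)$\Rightarrow$(2) in $\cH_j$, using the restrictions of
the projections $L_{i\alpha}$ and $R_{i\alpha}$ as gaps. Each of these is
zero or an interval of the restricted nest, and the estimates
\eqref{eq:loads} hold for them as before. The number of pieces obtained is
bounded in terms of $a$ and $B$ alone. Merging the pieces over all $j$
gives (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMR}
J.~Agler, J.~W. Helton, S.~McCullough and L.~Rodman,
\emph{Positive semidefinite matrices with a given sparsity pattern},
Linear Algebra Appl. \textbf{107} (1988), 101--149.

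\bibitem{Arveson}
W.~Arveson, \emph{Notes on extensions of $C^*$-algebras},
Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Bourgain}
J.~Bourgain, \emph{New Banach space properties of the disc algebra and
$H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{Bownik}
M.~Bownik, \emph{Selector form of Weaver's conjecture and frame
sparsification}, arXiv:2405.18235.

\bibitem{DavidsonSim}
K.~R. Davidson, \emph{Similarity and compact perturbations of nest
algebras}, J. Reine Angew. Math. \textbf{348} (1984).

\bibitem{DavidsonBook}
K.~R. Davidson, \emph{Nest Algebras}, Pitman Res. Notes Math. \textbf{191},
1988.

\bibitem{DDH}
K.~R. Davidson, A.~P. Donsig and T.~D. Hudson, \emph{Norm-closed bimodules
of nest algebras}, J. Operator Theory \textbf{39} (1998), 59--87.

\bibitem{Erdos}
J.~A. Erdos, \emph{Operators of finite rank in nest algebras},
J. London Math. Soc. \textbf{43} (1968), 391--397.

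\bibitem{ErdosPower}
J.~A. Erdos and S.~C. Power, \emph{Weakly closed ideals of nest algebras},
J. Operator Theory \textbf{7} (1982), 219--235.

\bibitem{FreemanSpeegle}
D.~Freeman and D.~Speegle, \emph{The discretization problem for continuous
frames}, Adv. Math. \textbf{345} (2019), 784--813.

\bibitem{Ghrist}
R.~Ghrist, \emph{Barcodes: the persistent topology of data},
Bull. Amer. Math. Soc. \textbf{45} (2008), 61--75.

\bibitem{KLS}
R.~Kyng, K.~Luh and Z.~Song, \emph{Four deviations suffice for rank 1
matrices}, Adv. Math. \textbf{375} (2020), 107366; arXiv:1901.06731.

\bibitem{Larson}
D.~R. Larson, \emph{Nest algebras and similarity transformations},
Ann. of Math. (2) \textbf{121} (1985), 409--427.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman and N.~Srivastava, \emph{Interlacing families
II: Mixed characteristic polynomials and the Kadison--Singer problem},
Ann. of Math. (2) \textbf{182} (2015), 327--350.

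\bibitem{OrrMaxI}
J.~L. Orr, \emph{The maximal ideals of a nest algebra},
J. Funct. Anal. \textbf{124} (1994), 119--134.

\bibitem{OrrI}
J.~L. Orr, \emph{The stable ideals of a continuous nest algebra},
J. Operator Theory \textbf{45} (2001), 377--412.

\bibitem{OrrII}
J.~L. Orr, \emph{The stable ideals of a continuous nest algebra II},
arXiv:math/0502455.

\bibitem{OrrMaxII}
J.~L. Orr, \emph{The maximal two-sided ideals of nest algebras},
J. Operator Theory \textbf{73} (2015), 407--416.

\bibitem{OrrPrim}
J.~L. Orr, \emph{On the primitive ideals of nest algebras},
Proc. Edinb. Math. Soc. \textbf{63} (2020), 737--760.

\bibitem{Pisier}
G.~Pisier, \emph{Interpolation between $H^p$ spaces and non-commutative
generalizations I}, Pacific J. Math. \textbf{155} (1992), 341--368.

\bibitem{RingroseI}
J.~R. Ringrose, \emph{On some algebras of operators},
Proc. London Math. Soc. (3) \textbf{15} (1965), 61--83.

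\bibitem{RingroseII}
J.~R. Ringrose, \emph{On some algebras of operators II},
Proc. London Math. Soc. (3) \textbf{16} (1966), 385--402.

\end{thebibliography}

\end{document}
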